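\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pt}{\partial_t}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\oO}{\overline\Omega}
\newcommand{\oR}{\overline{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Global controllability of the Ginzburg-Landau equations of superconductivity by a localized current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

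\begin{abstract}
We study the cubic Ginzburg-Landau equation coupled to its electromagnetic field, in dimension two or three. The control is a current supported in an arbitrarily small open set. For initial states of any size and for every time $T$, we determine the closure of the reachable set. The only constraint is $|\psi(T)|\le u(T)$, where $u$ solves the real equation without field and starts from $|\psi_0|$. A trajectory carrying a supercurrent can be reached exactly, up to gauge, if and only if it satisfies this inequality strictly. If an arbitrarily small localized source is also allowed in the equation for $\psi$, the system is globally null controllable in any time, even with complex coefficients. This last property is known to fail for the equation without field.
\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

Let a superconductor occupy a bounded connected open set $\Omega\subset\R^d$, $d\in\{2,3\}$, with smooth boundary $\Gamma$ and outward normal $\nu$. We fix $\kappa,\sigma>0$, $\alpha,\gamma\in\R$ and a constant applied magnetic field $H$. The time-dependent Ginzburg-Landau system is
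\begin{align}\label{GL}
\begin{cases}
\pt\psi+i\phi\psi-(1+\alpha i)\nabla_A^2\psi-\kappa^2(1+\gamma i)(1-|\psi|^2)\psi=h,&\text{in }\Omega\times(0,T),\\
\sigma(\pt A+\nabla\phi)+\curl\curl A-j=J,&\text{in }\Omega\times(0,T),\\
\nabla_A\psi\cdot\nu=0,\quad(\curl A-H)\times\nu=0,&\text{on }\Gamma\times(0,T),\\
(\psi(0),A(0))=(\psi_0,A_0),&\text{in }\Omega,
\end{cases}
\end{align}
where
\[
\nabla_A:=\nabla-iA,\qquad j:=\Im(\overline\psi\,\nabla_A\psi).
\]
The complex function $\psi$ is the order parameter, $A$ and $\phi$ are the real magnetic and electric potentials, and $j$ is the supercurrent. For $\alpha=\gamma=0$ this is the standard model of Gor'kov and Eliashberg \cite{GE}.

The controls are supported in a nonempty open set $\omega\subset\Omega$. The physical one is the applied current $J$. The source $h$ is auxiliary, and it is zero in all our main results except Theorem \ref{thm:null}. In that case the order parameter is influenced only through the potentials.

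Our aim is to find which states can be reached in a given time, with no smallness condition on the data and no geometric condition on $\omega$.

\subsection{Previous results}

The controllability theory of the Ginzburg-Landau equation has been developed for the scalar equation, that is, the first line of \eqref{GL} with $A=0$ and $\phi=0$. Fu \cite{Fu} established Carleman estimates for parabolic operators with a complex principal part. Rosier and Zhang \cite{RZ} proved local null controllability of the nonlinear equation. Carre\~no, Mercado and Morales \cite{CMM}, whose paper is our starting point, proved local null controllability of the cubic equation with dynamic boundary conditions, using one interior control. Recently, Xiao and Zhang \cite{XZ} obtained local null controllability from measurable sets.

For the cubic equation these results require small data, and this cannot be avoided in small time. The cubic term absorbs the effect of the control before it travels far from $\omega$; see \cite{AT} for real equations. For the complex equation with Dirichlet conditions, \cite[Theorem 3]{XZ} shows that global null controllability in arbitrarily small time fails whenever $\omega$ misses a ball. Global results are known in other settings. Coron and Tr\'elat \cite{CT} connect steady states of one-dimensional real equations in large time. Zeng and Zhang \cite{ZZ} prove small-time approximate controllability results with bilinear controls acting on a whole torus. Fast changes of phase by such controls were used for the Schr\"odinger equation by Duca and Nersesyan \cite{DN}.

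For the full system with $\alpha=\gamma=0$, well-posedness is classical \cite{CHL,Du,FKT}, and optimal control problems have been studied \cite{CH}. It is also known that strong fields or strong currents applied to the sample destroy superconductivity \cite{GP,AH}. We know of no earlier controllability theorem for \eqref{GL}.

\subsection{General setting}

If $d=2$, then $H$ and $\curl A=\partial_1A_2-\partial_2A_1$ are scalars, the curl of a scalar $b$ is $(\partial_2b,-\partial_1b)$, and the second boundary condition means $\curl A=H$.

The equations and boundary conditions are invariant under the gauge transformations
\begin{equation}\label{gauge}
(\psi,A,\phi,h,J)\mapsto(e^{i\chi}\psi,\ A+\nabla\chi,\ \phi-\pt\chi,\ e^{i\chi}h,\ J),\qquad\chi\text{ real}.
\end{equation}
The states $(\psi,A)$ and $(e^{i\chi}\psi,A+\nabla\chi)$ are called \emph{gauge equivalent}. They describe the same physical state. To obtain a well-posed problem we use the Lorenz gauge, in which $\sigma\phi=-\dv A$ and $A\cdot\nu=0$. With $U=(\psi,A)$, system \eqref{GL} becomes
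\begin{align}\label{L}
\begin{cases}
\pt U-D\Delta U=\mathcal N(U)+F,&\text{in }\Omega\times(0,T),\\
\pnu\psi=0,\quad A\cdot\nu=0,\quad(\curl A-H)\times\nu=0,&\text{on }\Gamma\times(0,T),\\
U(0)=U_0:=(\psi_0,A_0),&\text{in }\Omega,
\end{cases}
\end{align}
where $D=\operatorname{diag}(1+\alpha i,\sigma^{-1})$, $F=(h,J/\sigma)$ and
\begin{align*}
\mathcal N_1(U)&=i\sigma^{-1}\psi\dv A-(1+\alpha i)\big(2iA\cdot\nabla\psi+i\psi\dv A+|A|^2\psi\big)+\kappa^2(1+\gamma i)(1-|\psi|^2)\psi,\\
\mathcal N_2(U)&=\sigma^{-1}\big(\Im(\overline\psi\nabla\psi)-|\psi|^2A\big).
\end{align*}

We assume throughout that
\begin{equation}\label{alpha}
d=2,\qquad\text{or}\qquad d=3\ \text{ and }\ |\alpha|<\sqrt8 .
\end{equation}
We can then fix $p\in(d,4]$ with $\alpha^2(p-2)^2<4(p-1)$. We take $p=4$ when $\alpha=0$. The state space is
\[
X:=L^p(\Omega;\C\times\R^d),
\]
which contains all $H^1$ states. By Proposition \ref{prop:wp} below, \eqref{L} has a unique global solution for $U_0\in X$ and smooth $F$, and this solution is smooth for $t>0$. A \emph{trajectory} is a solution with $F=0$, and it is denoted by $S(t)U_0$. A state is \emph{compatible} if it is smooth on $\oO$ and satisfies the boundary conditions in \eqref{L}.

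We fix a smooth field $A_N$ with $\curl A_N=H$, $\dv A_N=0$ and $A_N\cdot\nu=0$. It is obtained from a linear field by subtracting the gradient of a harmonic function. The stationary solution $U_N:=(0,A_N)$ is the \emph{normal state}.

The set of states reachable by the current alone is
\[
\mathcal R_T(U_0):=\{U(T)\,:\,h=0,\ J\in C_c^\infty(\omega\times(0,T);\R^d)\}.
\]
It will be described by the solution $u$ of the real problem
\begin{equation}\label{u}
\pt u-\Delta u=\kappa^2(1-u^2)u\ \text{ in }\Omega\times(0,\infty),\qquad\pnu u=0\ \text{ on }\Gamma\times(0,\infty),\qquad u(0)=|\psi_0|.
\end{equation}

\subsection{Main results}

In all the statements, $\omega\subset\Omega$ is an arbitrary nonempty open set.

\begin{theorem}\label{thm:reach}
Let $\alpha=\gamma=0$, $T>0$ and $U_0\in X$ with $\psi_0\not\equiv0$. The closure of $\mathcal R_T(U_0)$ in $X$ is
\[
\{(\psi_1,A_1)\in X\,:\,|\psi_1|\le u(T)\text{ a.e. in }\Omega\}.
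\]
Every compatible state in this set is a limit in $C^1(\oO)$ of elements of $\mathcal R_T(U_0)$.
\end{theorem}

Thus the phase of $\psi$ and the magnetic potential are subject to no constraint, and the closure does not depend on $\omega$. Multiplying $\psi_1$ by a small constant does not change its zeros, and transversal zeros are stable under $C^1$ perturbations. Hence the vortices of any compatible state with transversal zeros can be produced, up to a small displacement, in any time.

The strict inequality characterizes exact controllability to trajectories.

\begin{theorem}\label{thm:exact}
Let $\alpha=\gamma=0$, $T>0$ and $U_0\in X$ with $\psi_0\not\equiv0$. Let $\widehat U=(\widehat\psi,\widehat A)$ be a trajectory whose supercurrent at time $T$ is not identically zero. Then $\mathcal R_T(U_0)$ contains a state gauge equivalent to $\widehat U(T)$ if and only if
\begin{equation}\label{strict}
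|\widehat\psi(x,T)|<u(x,T)\qquad\text{for all }x\in\oO.
\end{equation}
If $H\ne0$, the hypothesis on the supercurrent is equivalent to $\widehat\psi(T)\not\equiv0$, and it is necessary for reaching $\widehat U(T)$ up to gauge.
\end{theorem}

In particular, if $H\neq0$, every superconducting equilibrium can be reached, whether it is stable or not. The minimal time is known exactly.

\begin{corollary}\label{cor}
Let $\alpha=\gamma=0$ and $U_0\in X$ with $\psi_0\not\equiv0$. Let $\widehat U$ be a stationary trajectory with nonzero supercurrent. Then
\[
T_*:=\inf\{t>0\,:\,|\widehat\psi|\le u(t)\text{ in }\oO\}
\]
is finite, and $\widehat U$ is reachable up to gauge by the current alone at time $T$ if and only if $T>T_*$. Moreover $m:=\max|\widehat\psi|<1$. If $|\psi_0|\ge|\widehat\psi|$, then $T_*=0$. If $|\psi_0|$ is a constant $m_0\in(0,m)$, then
\[
T_*=\frac1{2\kappa^2}\log\frac{m_0^{-2}-1}{m^{-2}-1}.
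\]
\end{corollary}

By backward uniqueness, the current alone cannot make a nonzero $\psi$ vanish identically. An arbitrarily small source $h$ is enough, and here complex coefficients are allowed.

\begin{theorem}\label{thm:null}
Assume \eqref{alpha} and let $\gamma\in\R$. For all $T,\eps>0$ and every $U_0\in X$ there are controls $h,J\in C_c^\infty(\omega\times(0,T))$, with $\sup|h|\le\eps$, such that the solution of \eqref{L} satisfies
\[
\psi(T)=0,\qquad A(T)=A_N.
\]
More generally, such controls can achieve $U(T)=\widehat U(T)$ for every trajectory with $|\widehat\psi(0)|\le|\psi_0|$.
\end{theorem}

\begin{remark}
We use the natural boundary conditions of superconductivity, not the dynamic ones of \cite{CMM}. The proofs give no bound on the size of $J$. If $H=0$, we leave open the exact controllability by the current alone to nonzero trajectories without supercurrent.
\end{remark}

The main step is to show that the current can move the system almost instantly from $(\psi_0,A_0)$ to nearly any $(\psi_1,A_1)$ with $|\psi_1|\le|\psi_0|$. We fill most of $\Omega$ with small disjoint balls. In each ball we prescribe a potential $\nabla\chi$, where $\chi$ is one of Tikhonov's solutions of the heat equation with zero initial value. This potential is very large, but it is a pure gauge, so it only rotates the phase of $\psi$. The angle can be chosen independently in each ball. A Runge theorem produces all these potentials at once, up to a small error, from a current in $\omega$. We have no bound on the fields between the balls. They do no harm, because $\psi$ and $j$ obey estimates that do not depend on the potentials. Rapidly oscillating phases then lower the modulus by any prescribed factor. Exact controllability follows from a local result with two controls, after which $h$ is removed by an explicit change of the potentials.

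Section \ref{sec:wp} treats well-posedness and the bound $|\psi|\le u$. Section \ref{sec:carl} contains a Carleman estimate, from which Section \ref{sec:loc} derives the local result. The main step is carried out in Section \ref{sec:jump}, which does not use Sections \ref{sec:carl} and \ref{sec:loc}. The theorems are proved in Section \ref{sec:proof}.

\section{Existence and uniqueness of solutions}\label{sec:wp}

\subsection{Linear problem}

Consider $D\Delta$ with the boundary conditions of \eqref{L} for $H=0$. Let $\mathbb H^2$ be the space of $H^2$ pairs satisfying these conditions. Let $\mathbb H^1$ be the space of $H^1$ pairs with $A\cdot\nu=0$. We regard $L^2(\Omega;\C\times\R^d)$ as a real Hilbert space. We use the following classical facts \cite{DHP,Mi,So}.

First, $D\Delta$ generates consistent compact analytic semigroups $E(t)=(E_1(t),E_2(t))$ on $L^q$, $1<q<\infty$, with domain contained in $W^{2,q}$. On bounded time intervals,
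\begin{equation}\label{semi}
\|E(t)\|_{L^q\to W^{k,r}}\le Ct^{-\frac k2-\frac d2(\frac1q-\frac1r)},\qquad k\in\{0,1\},\quad q\le r\le\infty.
\end{equation}

Second, $-\Delta$ is nonnegative and self-adjoint on $L^2$, with domain $\mathbb H^2$ and form domain $\mathbb H^1$. For $\ell>0$, put
\[
\mathbb W:=H^1(0,\ell;L^2)\cap L^2(0,\ell;\mathbb H^2)\hookrightarrow C([0,\ell];\mathbb H^1).
\]
If $B$ is a first order operator in $x$ with smooth coefficients, then
\begin{equation}\label{MR}
Y\mapsto(\pt Y-D\Delta Y-BY,\ Y(0))\ \text{ is an isomorphism from }\mathbb W\text{ onto }L^2(0,\ell;L^2)\times\mathbb H^1.
\end{equation}
The same holds backward in time, with $\overline D$ in place of $D$.

Third, the local $L^q$ and Schauder estimates for parabolic problems hold, in the interior and up to $\Gamma$.

\subsection{Nonlinear problem}

Set $\vartheta:=d/(2p)<1/2$ and $|U|_t:=\|U(t)\|_{L^p}+t^{1/2}\|U(t)\|_{W^{1,p}}$. A solution of \eqref{L} is a function $U\in C([0,T];X)\cap C((0,T];W^{1,p})$ with $\sup_t|U|_t<\infty$ and
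\begin{equation}\label{duh}
U(t)=U_N+E(t)(U_0-U_N)+\int_0^tE(t-s)\big(\mathcal N(U(s))+F(s)\big)\,ds.
\end{equation}
The next proof combines Kato's method \cite{Ka} with the $L^p$ estimate used for the scalar equation in \cite{DGL}.

\begin{proposition}\label{prop:wp}
Let $U_0\in X$ and $F\in C^\infty(\oO\times[0,T])$. Then \eqref{L} has a unique solution, and it is smooth on $\oO\times(0,T]$. Moreover:
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{apriori}
\|\psi\|_{L^\infty(0,T;L^p)}+\|\psi\|_{L^4(0,T;L^4)}+\|\nabla_A\psi\|_{L^2(0,T;L^2)}+\|j\|_{L^2(0,T;L^{p/2})}\le C,
\end{equation}
where $C$ depends on upper bounds for $T$, $\|\psi_0\|_{L^p}$ and $\sup|h|$, but not on $A_0$ or $J$.
\item[(b)] If $U_0^n\rightharpoonup U_0$ weakly in $X$ and $F$ is fixed, then $U^n(t)\to U(t)$ in $C^1(\oO)$, uniformly on compact subsets of $(0,T]$.
\item[(c)] If $U_0$ is compatible, then $S(t)U_0\to U_0$ in $C^1(\oO)$ as $t\to0$.
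\end{itemize}
\end{proposition}

\begin{proof}
\noindent$\bullet$ {\bf Step 1.} We construct local solutions. Define $\eps_0>0$ by $\frac12+\vartheta=1-2\eps_0$. The Gagliardo-Nirenberg inequality gives $\|U(t)\|_{L^\infty}\le Ct^{-\vartheta}|U|_t$. Hence, for $t\le1$ and $|U|_t,|V|_t\le R$,
\[
\|\mathcal N(U(t))-\mathcal N(V(t))\|_{L^p}\le C_R\,t^{-1+2\eps_0}|U-V|_t .
\]
Let $\mathcal I(U)(t)=\int_0^tE(t-s)\mathcal N(U(s))ds$ and $\|U\|_\beta=\sup_{0<t\le t_0}t^\beta|U|_t$. By \eqref{semi}, if $\|U\|_0,\|V\|_0\le R$, then
\begin{equation}\label{contr}
\|\mathcal I(U)-\mathcal I(V)\|_\beta\le C_R\,t_0^{2\eps_0}\|U-V\|_\beta,\qquad\beta\in\{0,\eps_0\}.
\end{equation}
The case $\beta=0$ gives uniqueness, and existence up to a time $t_0$ that depends only on bounds for $\|U_0\|_X$ and $\sup|F|$. The norm of $E(t):L^p\to C^1(\oO)$ is $O(t^{-1+2\eps_0})$, which is integrable. So $U$ is locally bounded in $C^1$ for $t>0$. The $L^q$ and Schauder estimates then give smoothness.

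\noindent$\bullet$ {\bf Step 2.} We prove (a) and global existence. Let $r\in\{2,p\}$. Multiply the first equation of \eqref{GL} by $|\psi|^{r-2}\overline\psi$, integrate by parts and take real parts. Write $\overline\psi\nabla_A\psi=k+ij$ with $k$ real. Where $\psi\neq0$, the diffusion term contributes the integrand
\[
|\psi|^{r-4}\big((r-1)|k|^2+|j|^2-\alpha(r-2)\,k\cdot j\big).
\]
This quadratic form is positive definite by the choice of $p$. Therefore
\begin{equation}\label{Lr}
\frac1r\frac d{dt}\int_\Omega|\psi|^r+c\int_\Omega|\psi|^{r-2}|\nabla_A\psi|^2+\kappa^2\int_\Omega|\psi|^{r+2}\le\int_\Omega\big(\kappa^2|\psi|^r+|h||\psi|^{r-1}\big).
\end{equation}
By H\"older's inequality,
\[
\|j\|_{L^{p/2}}\le\|\psi\|_{L^p}^{2-p/2}\,\big\||\psi|^{p/2-1}\nabla_A\psi\big\|_{L^2}.
\]
Gronwall's lemma now gives \eqref{apriori} on the interval of existence. The norm of $E_2(t):L^{p/2}\to L^p$ is $O(t^{-\vartheta})$, which is square integrable. So \eqref{duh} bounds $A$ in $L^\infty(L^p)$, uniformly for $U_0$ in bounded sets. Hence the solution is global.

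\noindent$\bullet$ {\bf Step 3.} We prove (b). For a small $t_0$ independent of $n$, \eqref{contr} gives
\[
\|U^n-U\|_{\eps_0}\le2\|E(\cdot)(U_0^n-U_0)\|_{\eps_0}.
\]
The right side tends to zero: for small $t$ we use the factor $t^{\eps_0}$, and for the other times the compactness of $E(t)$. By the uniform bound of Step 2, finitely many repetitions give convergence in $W^{1,p}$, uniformly on compact subsets of $(0,T]$. Then $\mathcal N(U^n)\to\mathcal N(U)$ in $L^p$ in the same sense. Duhamel's formula from a positive time gives convergence in $C^1$.

For (c), note that a compatible $U_0$ turns \eqref{duh}, with $F=0$, into
\[
U(t)=U_0+\int_0^tE(t-s)\big(D\Delta U_0+\mathcal N(U(s))\big)ds.
\]
This equation is solved by contraction in $C([0,t_1];C^1(\oO))$ for small $t_1$. Uniqueness gives (c).
\end{proof}

\subsection{The bound on the modulus}

In this subsection $\alpha=\gamma=0$, and we write $f(z)=\kappa^2(1-|z|^2)z$. If $H=0$ and $F=0$, the iteration above preserves the pairs with $\psi$ real and $A=0$. Thus Proposition \ref{prop:wp} also applies to \eqref{u}. Testing with the negative part shows that $u\ge0$. If $\psi_0\not\equiv0$, the strong maximum principle and Hopf's lemma give $u>0$ on $\oO\times(0,\infty)$.

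Where $\psi\ne0$, put $\rho=|\psi|$ and $q=j/\rho^2$. Locally $q=\nabla\arg\psi-A$, and
\begin{equation}\label{polar}
\nabla_A^2\psi=\Big(\frac{\Delta\rho}\rho-|q|^2+i\,\frac{\dv(\rho^2q)}{\rho^2}\Big)\psi.
\end{equation}
The following is a form of the diamagnetic inequality.

\begin{lemma}\label{lem:comp}
Let $\alpha=\gamma=0$, $h=0$ and $\psi_0\not\equiv0$. For any $J$, we have $|\psi|\le u$. If $j(T)\not\equiv0$, then $|\psi(T)|<u(T)$ on $\oO$.
\end{lemma}

\begin{proof}
By \eqref{polar}, on the set where $\rho>0$ we have
\[
\pt\rho-\Delta\rho+|q|^2\rho=f(\rho),\qquad\pnu\rho=0 .
\]
Subtract \eqref{u} and test with $(\rho-u-\eps)_+$, whose support lies in that set. Integrating in time and letting $\eps\to0$, we get
\[
\|(\rho-u)_+(t)\|_{L^2}^2\le2\kappa^2\int_0^t\|(\rho-u)_+\|_{L^2}^2\,ds.
\]
Hence $\rho\le u$.

Suppose that $\rho(x_0,T)=u(x_0,T)$ for some $x_0\in\oO$. Near $(x_0,T)$ we have $\rho>0$. There $w=u-\rho\ge0$ satisfies $\pt w-\Delta w+cw=|q|^2\rho\ge0$ with $c$ bounded, and $\pnu w=0$ on $\Gamma$. By the strong maximum principle and Hopf's lemma, $w=0$ near $(x_0,T)$ for $t\le T$. So $q=0$ there. The contact set at time $T$ is therefore open and closed in $\oO$, and $j(T)\equiv0$.
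\end{proof}

\section{A Carleman estimate for the linearized system}\label{sec:carl}

Let $\widehat U$ be a trajectory that is smooth on $\oO\times[0,\ell]$, and define
\[
\mathcal LY=\pt Y-D\Delta Y-\mathcal N'(\widehat U)Y,\qquad
\mathcal L^*Z=-\pt Z-\overline D\Delta Z-\mathcal N'(\widehat U)^*Z.
\]
Here $\mathcal N'(\widehat U)^*$ is the formal adjoint, a first order operator with smooth coefficients. For $Y,Z\in\mathbb W$, integration by parts produces no terms on $\Gamma$. Indeed, each term coming from the first order part contains the normal component of $\widehat A$, or of the vector part of $Y$ or $Z$.

Fix a ball $\omega_0\Subset\omega$. By \cite[Lemma 1.1]{FI}, there is $\eta\in C^\infty(\oO)$ such that
\[
\eta>0\text{ in }\Omega,\qquad\eta=0\text{ on }\Gamma,\qquad\max\eta=1,\qquad\nabla\eta\ne0\text{ in }\oO\setminus\omega_0.
\]
For $s,\lambda\ge1$ we set
\[
\xi(t)=s\Big(\frac{\ell^2}{t(\ell-t)}\Big)^4,\qquad\Phi=\xi\,(e^{\lambda\eta}-e^{2\lambda}),\qquad\Phi_0=\xi\,(1-e^{2\lambda}).
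\]
Then $\Phi_0\le\Phi$, $\xi\ge s$, and $|\xi'|\le C\xi^{5/4}$ with $C$ independent of $s$. In this section and the next, $\|\cdot\|$ and $\|\cdot\|_{\omega_0}$ denote the $L^2$ norms on $\Omega\times(0,\ell)$ and $\omega_0\times(0,\ell)$.

The first lemma is the interior part of the estimates in \cite{FI,Fu,RZ,CMM}. We include its proof because we need the fourth power in $\xi$.

\begin{lemma}\label{lem:int}
Let $\Re\mu>0$. For every sufficiently large $\lambda$ there are $s_0,C$ such that, for $s\ge s_0$,
\[
\|\xi^{3/2}e^\Phi y\|+\|\xi^{1/2}e^\Phi\nabla y\|\le C\|e^\Phi(\pt+\mu\Delta)y\|+C\|\xi^{3/2}e^\Phi y\|_{\omega_0}.
\]
This holds for all $y\in H^1(0,\ell;L^2)\cap L^2(0,\ell;H^2)$ that vanish in a neighborhood of $\Gamma\times(0,\ell)$.
\end{lemma}

\begin{proof}
The weights vanish to infinite order at $t=0$ and $t=\ell$. By truncation and mollification we may assume $y\in C_c^\infty(\Omega\times(0,\ell))$. Put $w=e^\Phi y$, $g=e^\Phi(\pt+\mu\Delta)y$ and $\mu^{-1}=a+ib$. Then
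\begin{equation}\label{conj}
g+\Phi_tw=\mu(P_1w+P_2w),
\end{equation}
where $P_1=ib\pt+\Delta+|\nabla\Phi|^2$ is symmetric and $P_2=a\pt-2\nabla\Phi\cdot\nabla-\Delta\Phi$ is skew-symmetric. Hence $\|P_1w+P_2w\|^2\ge([P_1,P_2]w,w)$. With $\Phi''$ the spatial Hessian,
\[
[P_1,P_2]=-4\dv(\Phi''\nabla\,\cdot\,)+4\Phi''(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi-a\,\pt|\nabla\Phi|^2-ib(2\nabla\Phi_t\cdot\nabla+\Delta\Phi_t).
\]
Let $\tilde\xi=\xi e^{\lambda\eta}$. Then $\nabla\Phi=\lambda\tilde\xi\nabla\eta$ and $\Phi''=\tilde\xi(\lambda^2\nabla\eta\otimes\nabla\eta+\lambda\eta'')$. The contributions of the last three terms of the commutator, and the term $|\Phi_tw|^2$, are bounded by $|\nabla w|^2+C_\lambda\xi^{5/2}|w|^2$. With $C$ independent of $\lambda$, we obtain
\[
\lambda^4\iint\tilde\xi^3|\nabla\eta|^4|w|^2\le C\|g\|^2+C\iint\big(\lambda^3\tilde\xi^3|w|^2+\lambda\tilde\xi|\nabla w|^2\big)+C_\lambda\iint\xi^{5/2}|w|^2 .
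\]
Next, multiply \eqref{conj} by $\tilde\xi\overline w$, integrate and take real parts. Since $\Re\mu>0$,
\[
\iint\tilde\xi|\nabla w|^2\le C\|g\|^2+C\lambda^2\iint\tilde\xi^3|w|^2+C_\lambda\iint\xi^{5/2}|w|^2 .
\]
Insert this in the previous inequality and use $|\nabla\eta|\ge c>0$ outside $\omega_0$. Taking first $\lambda$ and then $s$ large, we get
\[
\|\xi^{3/2}w\|+\|\xi^{1/2}\nabla w\|\le C\|g\|+C\|\xi^{3/2}w\|_{\omega_0}.
\]
The lemma follows from $e^\Phi\nabla y=\nabla w-w\nabla\Phi$.
\end{proof}

We fix $\lambda\ge\log4$ so large that the lemma holds for $\mu=1-\alpha i$ and $\mu=\sigma^{-1}$. The boundary is handled by parabolic regularity with the smallest weight. This idea is used for the pressure in \cite{FGIP}.

\begin{theorem}\label{thm:carl}
For $s$ large enough there is $C>0$ such that
\begin{equation}\label{carl}
\|e^{\Phi_0}Z\|_{L^2(0,\ell;H^2)}\le C\big(\|e^\Phi\mathcal L^*Z\|+\|e^\Phi Z\|_{\omega_0}\big),\qquad\forall Z\in\mathbb W.
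\end{equation}
\end{theorem}

\begin{proof}
Let $I_0$ be the left side of \eqref{carl} and $R$ the sum in parentheses. Put
\[
I_1=\|\xi^{-3/2}e^\Phi(|Z|+|\nabla Z|)\|.
\]
The constants below do not depend on $s$.

\noindent$\bullet$ {\bf Step 1.} We estimate $I_1$. Take a smooth $\zeta_0:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Set $y=\xi^{-2}\zeta_0(\xi\eta)Z$. Outside the layer $\Lambda=\{\xi\eta\le1\}$ we have $y=\xi^{-2}Z$, and inside it $e^\Phi\le Ce^{\Phi_0}$. Differentiation gives
\[
|(\pt+\overline D\Delta)y|\le|\mathcal L^*Z|+C\big(\xi^{-7/4}+\mathbf 1_\Lambda\big)(|Z|+|\nabla Z|).
\]
Lemma \ref{lem:int}, applied to each component of $y$, yields
\begin{equation}\label{I1}
I_1\le CR+CI_0+Cs^{-1/4}I_1.
\end{equation}

\noindent$\bullet$ {\bf Step 2.} We estimate $I_0$. The function $e^{\Phi_0}Z$ belongs to $\mathbb W$ and vanishes at $t=\ell$. By the backward form of \eqref{MR},
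\[
I_0\le CR+C\|\xi^{5/4}e^{\Phi_0}Z\|.
\]
For small $\delta>0$ and $z\in H^2(\Omega)$ we have
\[
\|z\|_{L^2(\Omega)}\le C\|z\|_{L^2(\{\dist(\cdot,\Gamma)\ge\delta\})}+C\delta^2\|z\|_{H^2(\Omega)}.
\]
To see this, use along the inward normals, for $0<r<\delta$, the identity
\[
z(r)=2z(r+\delta)-z(r+2\delta)+\int_0^\delta\!\!\int_0^\delta z''(r+r_1+r_2)\,dr_1dr_2.
\]
We apply this inequality to $Z(t)$ with $\delta=\xi(t)^{-3/4}$. Then $\xi^{5/4}\delta^2\le s^{-1/4}$. Where $\dist(x,\Gamma)\ge\delta$ we have $\Phi-\Phi_0\ge c\xi^{1/4}$, and hence $\xi^{5/4}e^{\Phi_0}\le C\xi^{-7/4}e^\Phi$. Therefore
\begin{equation}\label{I0}
I_0\le CR+Cs^{-1/4}(I_0+I_1).
\end{equation}
For large $s$, \eqref{I1} and \eqref{I0} imply \eqref{carl}.
\end{proof}

\section{Observability and local controllability with two controls}\label{sec:loc}

This section follows the duality method of \cite{FI}, as does \cite{CMM}.

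\subsection{Observability inequality}

Fix $s$ as in Theorem \ref{thm:carl} and put
\[
M(t)=\exp\Big(\tfrac14(e^{2\lambda}-e^\lambda)\,\xi\big(\max(t,\ell/2)\big)\Big),\qquad0\le t<\ell.
\]
Then $M\ge1$, $|M'|\le CM^2$, $e^\Phi\le M^{-4}$, and $M(t)\to\infty$ as $t\to\ell$. Since $e^{-\lambda}\le1/4$, we also have $e^{\Phi_0}\ge M^{-5}$ on $[\ell/2,\ell)$.

\begin{proposition}\label{prop:lin}
Every $Z\in\mathbb W$ satisfies
\begin{equation}\label{obs}
\|Z(0)\|_{L^2}+\|M^{-5}Z\|\le C\big(\|M^{-4}\mathcal L^*Z\|+\|M^{-4}Z\|_{\omega_0}\big).
\end{equation}
Consequently there is a linear map $(Y_0,G)\mapsto(Y,v)$, defined for $Y_0\in\mathbb H^1$ and $M^5G\in L^2$, such that
\[
\mathcal LY=G+\mathbf 1_{\omega_0}v,\qquad Y(0)=Y_0,\qquad
\|M^3Y\|_{\mathbb W}+\|M^4v\|_{\omega_0}\le C\big(\|Y_0\|_{H^1}+\|M^5G\|\big).
\]
\end{proposition}

\begin{proof}
On $(\ell/2,\ell)$, the bound on $M^{-5}Z$ follows from \eqref{carl}. Let $\beta(t)$ be smooth, equal to $1$ on $[0,\ell/2]$ and to $0$ on $[3\ell/4,\ell]$. We have $\mathcal L^*(\beta Z)=\beta\mathcal L^*Z-\beta'Z$. The backward form of \eqref{MR} then bounds $\|\beta Z\|_{\mathbb W}$ by the right side of \eqref{obs}. This proves \eqref{obs}.

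Consider the pairs $(M^{-4}\mathcal L^*Z,M^{-4}Z|_{\omega_0})$ with $Z\in\mathbb W$ and $Z(\ell)=0$. By \eqref{obs}, the expression $(Y_0,Z(0))+\int_0^\ell(G,Z)dt$ is a bounded linear function of this pair. The Riesz theorem, on the closure of the set of such pairs, gives $\tilde Y$ and $v$, depending linearly on the data, with
\[
\|M^4\tilde Y\|+\|M^4v\|_{\omega_0}\le C\big(\|Y_0\|_{L^2}+\|M^5G\|\big)
\]
and
\[
\int_0^\ell(\tilde Y,\mathcal L^*Z)\,dt=(Y_0,Z(0))+\int_0^\ell(G+\mathbf 1_{\omega_0}v,Z)\,dt .
\]
The solution $Y\in\mathbb W$ with control $v$ satisfies the same identity. As $\mathcal L^*Z$ ranges over all of $L^2$, we get $Y=\tilde Y$. Finally,
\[
\mathcal L(M^3Y)=M^3(G+\mathbf 1_{\omega_0}v)+3M^2M'Y\in L^2,
\]
and \eqref{MR} gives the bound on $M^3Y$.
\end{proof}

\subsection{Local controllability with smooth controls}

\begin{proposition}\label{prop:loc}
Let $\widehat U$ be a trajectory on $[0,T]$, and let $U_0^n\to\widehat U(0)$ in $X$. There is a compact set $K\subset\omega\times(0,T)$ such that, for large $n$, some smooth control $F^n$ supported in $K$ steers $U_0^n$ to $\widehat U(T)$ at time $T$. Moreover, $F^n\to0$ and the solutions satisfy $U^n\to\widehat U$, uniformly on $K$ together with all derivatives.
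\end{proposition}

\begin{proof}
We omit the index $n$. Put $\ell=T/4$ and $Y^f(t)=S(t)U_0-\widehat U(t)$. By Proposition \ref{prop:wp}(b), $Y^f\to0$ in $C^1(\oO)$, locally uniformly in $t>0$.

\noindent$\bullet$ {\bf Step 1.} We construct an $L^2$ control on $(\ell,2\ell)$. We identify this interval with $(0,\ell)$. The remainder
\[
\mathcal Q(Y)=\mathcal N(\widehat U+Y)-\mathcal N(\widehat U)-\mathcal N'(\widehat U)Y
\]
is a sum of terms of the types $Y\nabla Y$, $Y^2$ and $Y^3$, with smooth coefficients. Let $\|Y\|_*=\|M^3Y\|_{\mathbb W}$. Since $d\le3$, the space $\mathbb W$ embeds in $L^2(L^\infty)\cap L^\infty(H^1)$, and $H^1$ embeds in $L^6$. So, for $\|Y\|_*,\|Y'\|_*\le1$,
\[
\|M^5(\mathcal Q(Y)-\mathcal Q(Y'))\|\le C(\|Y\|_*+\|Y'\|_*)\|Y-Y'\|_* .
\]
Send $Y$ to the solution given by Proposition \ref{prop:lin} for the data $(Y^f(\ell),\mathcal Q(Y))$. For large $n$ this map is a contraction of a small ball. Its fixed point satisfies $\|Y\|_*\le C\|Y^f(\ell)\|_{H^1}\to0$ and vanishes at the end of the interval.

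Extend $Y$ by $Y^f$ on $[0,\ell]$ and by zero on $[2\ell,T]$. Then $\widehat U+Y$ solves the equations in \eqref{L} with a control supported in $\overline{\omega_0}\times[\ell,2\ell]$.

\noindent$\bullet$ {\bf Step 2.} We make the control smooth by a cut-off argument, as in \cite{BGP}. Outside $\overline{\omega_0}$, the function $Y$ solves an equation without control, and
\[
|\pt Y-D\Delta Y|\le C\big(|Y|+|\nabla Y|+|Y||\nabla Y|+|Y|^3\big).
\]
The local $L^q$ estimates and the parabolic Sobolev embeddings show that $Y\to0$ locally in $W^{2,1}_q$, successively for $q=2,\ 5/2,\ 4,\ 20$. By the Schauder estimates, $Y$ is smooth on $(\oO\setminus\overline{\omega_0})\times(0,T]$ and tends to zero there, locally uniformly with all derivatives. The same holds for $Y^f$ on $\oO\times(0,T]$.

Choose $\zeta\in C_c^\infty(\omega)$ equal to $1$ near $\overline{\omega_0}$. Choose a smooth $\beta(t)$ equal to $1$ for $t\le\ell$ and to $0$ for $t\ge2\ell$. Define
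\[
U=\widehat U+(1-\zeta)Y+\zeta\beta Y^f,\qquad F=\pt U-D\Delta U-\mathcal N(U).
\]
Then $U$ is smooth for $t>0$ and equals $\widehat U+Y$ outside $K:=\supp\zeta\times[\ell,2\ell]$. Hence $F$ is smooth and supported in $K$, and $U(T)=\widehat U(T)$. The convergences follow from those of $Y$ and $Y^f$.
\end{proof}

\section{Fast changes of the state by a localized current}\label{sec:jump}

In this section $h=0$, while $\gamma$ is arbitrary and $\alpha$ satisfies \eqref{alpha}. Let $\oR_T(U_0)$ be the closure of $\mathcal R_T(U_0)$ in $C^1(\oO)$. Concatenating controls and using Proposition \ref{prop:wp}(b), we see that
\begin{equation}\label{trans}
U_1\in\oR_T(U_0),\quad U_2\in\oR_{T'}(U_1)\quad\Longrightarrow\quad U_2\in\oR_{T+T'}(U_0).
\end{equation}
The goal of the section is the following result.

\begin{proposition}\label{prop:jump}
Let $U_0=(\psi_0,A_0)$ and $U_1=(\psi_1,A_1)$ belong to $X$, with $|\psi_1|\le|\psi_0|$ a.e. Then
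\[
S(T)U_1\in\oR_T(U_0)\qquad\text{for every }T>0.
\]
\end{proposition}

\subsection{Two lemmas on the heat equation}

The first lemma is Tikhonov's construction \cite{Ti}.

\begin{lemma}\label{lem:tik}
Let $\tau>0$ and let $l$ be a real affine function on $\R^d$. There is a smooth real solution of $\sigma\pt\chi=\Delta\chi$ on $\R^d\times[0,\tau]$ such that $\chi=0$ for $t$ near $0$ and $\chi=l$ for $t$ near $\tau$.
\end{lemma}

\begin{proof}
Take a Gevrey function $g$ with $|g^{(n)}|\le C^{n+1}(n!)^{3/2}$, equal to $0$ near $0$ and to $1$ near $\tau$. For $e\in\{0,1\}$ and $1\le k\le d$, the series
\[
\sum_{n\ge0}\sigma^ng^{(n)}(t)\frac{x_k^{2n+e}}{(2n+e)!}
\]
converges locally uniformly with all derivatives and solves the equation. It vanishes for $t$ near $0$ and equals $x_k^e$ for $t$ near $\tau$. A linear combination of these series gives $\chi$.
\end{proof}

The second lemma is a Runge theorem, in the spirit of \cite{Jo}, which also approximates the final state. Runge approximation was used to construct controls for the Euler equation by Glass and Horsin \cite{GH}. For a smooth field $J$, let
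\[
a_J(t)=\sigma^{-1}\int_0^tE_2(t-s)J(s)\,ds.
\]
Thus $a_J$ solves $\sigma\pt a-\Delta a=J$ with zero initial value and homogeneous boundary conditions.

\begin{lemma}\label{lem:runge}
Let $O$ be a finite union of open balls whose closures are disjoint and contained in $\Omega$. Assume $\omega\not\subset\overline O$. Let $a^*$ be a smooth vector field with compact support in $\Omega\times(0,\tau]$, such that $\sigma\pt a^*=\Delta a^*$ in $O\times(0,\tau)$. For every compact $K\subset O$ and every $\delta>0$ there is $J\in C_c^\infty(\omega\times(0,\tau))$ with
\[
\|a_J-a^*\|_{C^1(K\times[0,\tau])}+\|a_J(\tau)-a^*(\tau)\|_{L^p(\Omega)}\le\delta.
\]
\end{lemma}

\begin{proof}
We use only $J\in C_c^\infty((\omega\setminus\overline O)\times(0,\tau))$. Then $a_J-a^*$, extended by zero for $t<0$, solves the heat equation in $O\times(-\infty,\tau]$. By interior estimates, it is enough to approximate $(a^*|_O,a^*(\tau))$ by the pairs $(a_J|_O,a_J(\tau))$ in $L^2(O\times(0,\tau))\times L^p(\Omega)$.

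Let $(g,z_1)\in L^2(O\times(0,\tau))\times L^{p'}(\Omega)$ annihilate all these pairs. Define
\[
z(t)=E_2(\tau-t)z_1+\int_t^\tau E_2(s-t)\mathbf 1_Og(s)\,ds .
\]
The semigroup $E_2$ is symmetric. Hence, for every smooth $J$, whatever its support,
\begin{equation}\label{dual}
\int_0^\tau\!\!\int_Og\cdot a_J+\int_\Omega z_1\cdot a_J(\tau)=\sigma^{-1}\int_0^\tau\!\!\int_\Omega z\cdot J .
\end{equation}
It follows that $z=0$ in $(\omega\setminus\overline O)\times(0,\tau)$. In $(\Omega\setminus\overline O)\times(0,\tau)$ we have $\sigma\pt z+\Delta z=0$, so $z$ is smooth there and analytic in $x$. Since $d\ge2$, the set $\Omega\setminus\overline O$ is connected. Thus $z=0$ in $(\Omega\setminus\overline O)\times(0,\tau)$.

Now $a^*=a_{J^*}$, where $J^*=\sigma\pt a^*-\Delta a^*$ vanishes on $\overline O\times[0,\tau]$. By \eqref{dual}, $(g,z_1)$ annihilates $(a^*|_O,a^*(\tau))$. The Hahn-Banach theorem completes the proof.
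\end{proof}

\subsection{Proof of Proposition \ref{prop:jump}}

\noindent$\bullet$ {\bf Step 1.} We reduce the proposition to the following claim.

\medskip
\noindent\emph{Claim. For every $\eps>0$ and every finite set $\mathcal F\subset C(\oO)$, there are $\tau\in(0,\eps)$ and $J\in C_c^\infty(\omega\times(0,\tau))$ such that the solution starting from $U_0$ satisfies}
\[
\|A(\tau)-A_1\|_{L^p}<\eps,\qquad\Big|\int_\Omega(\psi(\tau)-\psi_1)\overline\varphi\Big|<\eps\quad\forall\varphi\in\mathcal F.
\]

By \eqref{apriori}, $\psi(\tau)$ is bounded in $L^p$ independently of $J$ and $\tau\le1$. So the claim gives $\tau_n\to0$ and $V_n\in\mathcal R_{\tau_n}(U_0)$ with $V_n\rightharpoonup U_1$ in $X$. The states $S(T-\tau_n)V_n$ belong to $\mathcal R_T(U_0)$. By Proposition \ref{prop:wp}(b), they converge to $S(T)U_1$ in $C^1(\oO)$.

The set of targets for which the claim holds is closed under weak convergence of $\psi_1$ together with strong convergence of $A_1$. Since $|\psi_1|\le|\psi_0|$, we can write
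\[
\psi_1=\tfrac12(e^{i\theta_+}+e^{i\theta_-})\psi_0
\]
with $\theta_\pm$ real, bounded and measurable. Let $\theta_n=\theta_+$ where $\sin(nx_1)>0$, and $\theta_n=\theta_-$ elsewhere. Then $e^{i\theta_n}\psi_0\rightharpoonup\psi_1$ in $L^p$. Each $\theta_n$ is an a.e. limit of continuous functions. It is therefore enough to prove the claim for
\[
\psi_1=e^{i\theta}\psi_0,\qquad A_1=A_0+b,\qquad\theta\in C(\oO;\R),\quad b\in C(\oO;\R^d).
\]

\noindent$\bullet$ {\bf Step 2.} We choose the current. Let $r>0$ be smaller than the radius of some ball contained in $\omega$. By Vitali's covering theorem, there are finitely many open balls $B_k$, with centers $x^k$, radii at most $r$ and disjoint closures in $\Omega$, whose union $O$ satisfies $|\Omega\setminus O|\le r$. By the choice of $r$, we have $\omega\not\subset\overline O$. Take $\zeta_k\in C_c^\infty(\Omega;[0,1])$ with disjoint supports and $\zeta_k=1$ on $B_k$. Set
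\[
l_k(x)=\theta(x^k)+b(x^k)\cdot(x-x^k),\qquad\theta^r=l_k\text{ on }B_k,\qquad b^r=\sum_k\zeta_k\,b(x^k).
\]
By uniform continuity and the bound $|b^r|\le\sup|b|$,
\begin{equation}\label{r}
\sup_O|\theta^r-\theta|+\|b^r-b\|_{L^p(\Omega)}\to0\qquad\text{as }r\to0.
\end{equation}

We keep $r$ fixed until Step 5. For each $\tau\in(0,1)$, let $\chi_k$ be given by Lemma \ref{lem:tik} for $l_k$. Put $\chi=\chi_k$ on $B_k$, and
\[
a^*=\sum_k\zeta_k\nabla\chi_k .
\]
This field satisfies the hypotheses of Lemma \ref{lem:runge}. It equals $\nabla\chi$ in $O$. The final values $\chi(\tau)=\theta^r$ and $a^*(\tau)=b^r$ do not depend on $\tau$. Let $K_\tau=\{x\in O:\dist(x,\partial O)\ge\tau\}$, and choose $J$ so that
\begin{equation}\label{choice}
\|a_J-\nabla\chi\|_{C^1(K_\tau\times[0,\tau])}+\|a_J(\tau)-b^r\|_{L^p(\Omega)}\le\tau.
\end{equation}
Let $(\psi,A)$ be the solution of \eqref{L} on $[0,\tau]$ with this current. By Proposition \ref{prop:wp}, it exists and satisfies \eqref{apriori} with a constant independent of $\tau$ and $r$.

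\noindent$\bullet$ {\bf Step 3.} We estimate the effect of the order parameter on the potential. The field $A^\flat:=A-a_J$ is
\[
A^\flat(t)=A_N+E_2(t)(A_0-A_N)+\sigma^{-1}\int_0^tE_2(t-s)j(s)\,ds .
\]
By \eqref{semi}, the norms of $E_2(t)$ from $L^{p/2}$ to $L^p$ and to $W^{1,p}$ are $O(t^{-\vartheta})$ and $O(t^{-1/2-\vartheta})$. Recall that $\vartheta<1/2$ and that $j$ is bounded in $L^2(0,\tau;L^{p/2})$. The inequalities of Cauchy-Schwarz and Young give
\begin{equation}\label{flat}
\sup_{t\le\tau}\|A^\flat(t)-A_0\|_{L^p}\to0\ \text{ as }\tau\to0,\qquad\int_0^\tau\|\nabla A^\flat\|_{L^p}\,dt\le C\tau^{1/2}.
\end{equation}
In particular, by \eqref{choice},
\begin{equation}\label{Aend}
A(\tau)\to A_0+b^r\quad\text{in }L^p(\Omega)\text{ as }\tau\to0.
\end{equation}

\noindent$\bullet$ {\bf Step 4.} We remove the large potential inside the balls by a change of gauge. In $O\times(0,\tau]$ define
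\[
\tilde\psi=e^{-i\chi}\psi,\qquad\tilde A=A-\nabla\chi=A^\flat+(a_J-\nabla\chi),\qquad\tilde\phi=\phi+\pt\chi .
\]
Because $\sigma\pt\chi=\Delta\chi$, we have $\sigma\tilde\phi=-\dv\tilde A$. By \eqref{gauge}, this triple solves the first equation of \eqref{GL} in $O$. Moreover $|\nabla_{\tilde A}\tilde\psi|=|\nabla_A\psi|$ and $\tilde\psi(0)=\psi_0$.

Let $\varphi\in C_c^\infty(O)$. For small $\tau$ its support lies in $K_\tau$. Testing the equation with $\varphi$ gives
\[
\Big|\int_O(\tilde\psi(\tau)-\psi_0)\overline\varphi\Big|
\le C_\varphi\int_0^\tau\!\!\int_{K_\tau}\Big(|\dv\tilde A|\,|\psi|+|\nabla_A\psi|(1+|\tilde A|)+|\psi|+|\psi|^3\Big).
\]
By \eqref{choice} and \eqref{flat}, $\tilde A$ is bounded in $L^\infty(0,\tau;L^2(K_\tau))$, and $\dv\tilde A$ is $O(\tau^{1/2})$ in $L^1(0,\tau;L^2(K_\tau))$. By \eqref{apriori}, the first three terms then contribute $O(\tau^{1/2})$, and the last one $O(\tau^{1/4})$. Since $\tilde\psi(\tau)$ is bounded in $L^p(O)$, it converges weakly to $\psi_0$. As $\chi(\tau)=\theta^r$, we conclude that
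\begin{equation}\label{psiend}
\psi(\tau)\rightharpoonup e^{i\theta^r}\psi_0\quad\text{in }L^p(O)\text{ as }\tau\to0.
\end{equation}

\noindent$\bullet$ {\bf Step 5.} We prove the claim. On $\Omega\setminus O$ we use only the $L^2$ bound on $\psi(\tau)$ and $|\Omega\setminus O|\le r$. For $\varphi\in C(\oO)$, \eqref{psiend} gives
\[
\limsup_{\tau\to0}\Big|\int_\Omega(\psi(\tau)-e^{i\theta}\psi_0)\overline\varphi\Big|\le C\sup|\varphi|\,\Big(\sup_O|\theta^r-\theta|+r^{1/2}\Big),
\]
with $C$ independent of $r$. In view of \eqref{r} and \eqref{Aend}, the claim follows by taking first $r$ and then $\tau$ small. \qed

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $|\widehat\psi(0)|\le|\psi_0|$. Proposition \ref{prop:jump} gives $\widehat U(T/2)\in\oR_{T/2}(U_0)$. We use the current on $(0,T/2)$ to get close to this state, and then Proposition \ref{prop:loc} on $(T/2,T)$. The source $h$ tends to zero uniformly with the distance to $\widehat U(T/2)$. The first assertion is the case $\widehat U=U_N$.
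\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reach}]
Here $p=4$. Lemma \ref{lem:comp} gives one inclusion. For the other, we keep the potential close to zero, so that $\psi$ follows $u$.

\noindent$\bullet$ {\bf Step 1.} Fix $T'\in(0,T)$. Let $\delta=T'/n$ and $t_k=k\delta$. Define $(\psi^n,A^n)$ as follows. It starts from $(|\psi_0|,0)$ and is a trajectory on each interval $(t_k,t_{k+1}]$. At each $t_k<T'$, the potential is reset to zero and $\psi^n$ is left unchanged. By Proposition \ref{prop:jump} and \eqref{trans},
\begin{equation}\label{reset}
(\psi^n(T'),A^n(T'))\in\oR_{T'}(U_0).
\end{equation}

The function $\psi^n$ is continuous in time and satisfies \eqref{Lr} on each interval. So $\psi^n$ is bounded in $L^\infty(0,T';L^4)$, and the supercurrent $j^n$ is bounded in $L^2(0,T';L^2)$. For $t\in(t_k,t_{k+1}]$, Duhamel's formula and \eqref{MR} give
\[
\|A^n(t)\|_{H^1}\le e(\delta)+C\|j^n\|_{L^2(t_k,t_{k+1};L^2)},\qquad e(\delta):=\sup_{0<s\le\delta}\|A_N-E_2(s)A_N\|_{H^1}.
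\]
Since $A_N\cdot\nu=0$, the field $A_N$ belongs to the form domain, and $e(\delta)\to0$. Squaring and integrating, we find
\begin{equation}\label{Asmall}
\int_0^{T'}\|A^n\|_{H^1}^2\,dt\le2T'e(\delta)^2+C\delta\to0.
\end{equation}

\noindent$\bullet$ {\bf Step 2.} We show that $\psi^n(T')\rightharpoonup u(T')$ in $L^4$. Omit the index $n$ and let $w=\psi-u$. We have
\[
\nabla_A\psi=\nabla_Aw+\nabla u-iAu,\qquad\nabla w=\nabla_Aw+iAw,\qquad\Re\big((f(\psi)-f(u))\overline w\big)\le\kappa^2|w|^2.
\]
Subtract the equations for $\psi$ and $u$ and test with $w$. This gives
\[
\frac12\frac d{dt}\|w\|_{L^2}^2+\|\nabla_Aw\|_{L^2}^2\le\kappa^2\|w\|_{L^2}^2+\int_\Omega\big(|\phi|\,u|w|+|A|\,u|\nabla_Aw|+|A||\nabla u||w|\big).
\]
The functions $u$ and $w$ are bounded in $L^\infty(0,T';L^4)$, and $\sigma\phi=-\dv A$. Therefore
\[
\frac d{dt}\|w\|_{L^2}^2\le2\kappa^2\|w\|_{L^2}^2+C\|A\|_{H^1}\big(1+\|A\|_{H^1}+\|\nabla u\|_{L^2}\big).
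\]
We have $w(0)=0$, and $\nabla u\in L^2(0,T';L^2)$ by \eqref{apriori}. By \eqref{Asmall} and Gronwall's lemma, $w(T')\to0$ in $L^2$. It also tends to zero weakly in $L^4$, where it is bounded.

\noindent$\bullet$ {\bf Step 3.} Let $(\psi_1,A_1)\in X$ with $|\psi_1|\le u(T)$, and let $0<c<1$. The function $u$ is positive and continuous on $\oO\times(0,T]$. So, for $T'$ close to $T$, the function $m=c\psi_1/u(T')$ satisfies $|m|\le1$. By \eqref{reset}, Proposition \ref{prop:jump} and \eqref{trans},
\[
S(T-T')(m\psi^n(T'),A_1)\in\oR_T(U_0).
\]
Let $n\to\infty$. Step 2 and Proposition \ref{prop:wp}(b) give
\[
S(T-T')(c\psi_1,A_1)\in\oR_T(U_0).
\]
Finally let $T'\to T$ and then $c\to1$. These states converge to $(\psi_1,A_1)$ in $X$. If $(\psi_1,A_1)$ is compatible, they converge in $C^1(\oO)$ by Proposition \ref{prop:wp}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The quantities $|\psi|$ and $j$ are gauge invariant. Hence \eqref{strict} is necessary, by Lemma \ref{lem:comp}. We prove that it is sufficient.

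\noindent$\bullet$ {\bf Step 1.} We reach the target with two controls. Smooth solutions of a parabolic system with constant principal part and polynomial nonlinearity are analytic in the space variables in the interior \cite{Fr}. So the supercurrent $\widehat j(T)$ of the target is analytic in $\Omega$, and it cannot vanish throughout $\omega$. By continuity, there are a ball $\omega_1\Subset\omega$ and a time $T_1\in(0,T)$ such that
\[
\widehat j\ne0\ \text{ on }\overline{\omega_1}\times[T_1,T],\qquad|\widehat\psi(T_1)|<u(T_1)\ \text{ on }\oO .
\]
By Theorem \ref{thm:reach}, the current alone brings the system arbitrarily close to $\widehat U(T_1)$ at time $T_1$. We then apply Proposition \ref{prop:loc} on $(T_1,T)$, with $\omega_1$ in place of $\omega$. We obtain a solution $(\psi,A)$ with final value $\widehat U(T)$ and with smooth compactly supported controls $h,J$. The source $h$ is supported in a fixed compact set $K\subset\omega_1\times(T_1,T)$.

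On $K$, the source $h$ is as small as we wish, and the solution is as close as we wish to $\widehat U$ in $C^1$. So, with $\rho$ and $q$ as in \eqref{polar}, we may assume that
\[
\rho>0,\qquad|h/\psi|<|q|^2\qquad\text{in a neighborhood of }K.
\]

\noindent$\bullet$ {\bf Step 2.} We remove $h$. Using an extra control and then eliminating it is the fictitious control method; see \cite{CL}. In our case the elimination is explicit for the nonlinear system. Near $K$ define
\[
q'=q\Big(1-\frac{\Re(h/\psi)}{|q|^2}\Big)^{1/2},\qquad A'=A+q-q',\qquad\phi'=\phi+\frac{\dv(\rho^2(q'-q))}{\rho^2}-\Im(h/\psi).
\]
Elsewhere put $(A',\phi')=(A,\phi)$. The differences $A'-A$ and $\phi'-\phi$ are smooth and supported in $K$.

The field $q$ associated with the pair $(\psi,A')$ is $q'$. Hence \eqref{polar} gives
\[
\big(i\phi'\psi-\nabla_{A'}^2\psi\big)-\big(i\phi\psi-\nabla_A^2\psi\big)=\big(|q'|^2-|q|^2-i\,\Im(h/\psi)\big)\psi=-h.
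\]
So $(\psi,A',\phi')$ solves the first equation of \eqref{GL} with no source. Define $J'$ as the left side of the second equation for this triple. It is smooth and equals $J$ outside $K$. Thus $J'\in C_c^\infty(\omega\times(0,T))$. The boundary, initial and final values are unchanged.

It remains to return to the Lorenz gauge. The function $\sigma\phi'+\dv A'$ is smooth and supported in $K$. Let $\chi$ be the smooth solution of
\[
\sigma\pt\chi-\Delta\chi=\sigma\phi'+\dv A',\qquad\pnu\chi=0,\qquad\chi(0)=0.
\]
It vanishes for $t\le T_1$. By \eqref{gauge}, $(e^{i\chi}\psi,A'+\nabla\chi)$ is the solution of \eqref{L} with controls $(0,J')$. Its value at time $T$ is gauge equivalent to $\widehat U(T)$.

\noindent$\bullet$ {\bf Step 3.} We prove the last assertion. Suppose that $\widehat\psi(T)\not\equiv0$ and $\widehat j(T)\equiv0$. By analyticity, $\widehat\psi(T)\ne0$ on a dense open set. There $\widehat A(T)$ is locally the gradient of the phase. So $\curl\widehat A(T)=0$ on $\oO$, and the boundary condition forces $H=0$. For $H\neq 0$, the conditions $\widehat j(T)\not\equiv0$ and $\widehat\psi(T)\not\equiv0$ are therefore equivalent.

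Finally, if $h=0$, then $|\pt\psi-\Delta\psi|\le C(|\psi|+|\nabla\psi|)$ and $\pnu\psi=0$ on every interval $[t_0,T]$ with $t_0>0$. By backward uniqueness \cite{LM}, $\psi(T)\equiv0$ would give $\psi(t_0)\equiv0$ for all $t_0>0$. This contradicts $\psi_0\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By comparison with solutions that are constant in space, every positive solution of the equation in \eqref{u} tends to $1$ uniformly. Let $\widehat u$ be the solution with initial value $|\widehat\psi|$. Lemma \ref{lem:comp}, applied to $\widehat U$, gives $|\widehat\psi|<\widehat u(t)$ on $\oO$ for all $t>0$. Letting $t\to\infty$ shows that $|\widehat\psi|\le1$. Then $\widehat u\le1$, so $m<1$ and $T_*<\infty$.

If $|\widehat\psi|\le u(t_0)$ for some $t_0\ge0$, then $|\widehat\psi|<\widehat u(t)\le u(t_0+t)$ for all $t>0$. Also, the set of times $T>0$ for which \eqref{strict} holds is open. This set is therefore $(T_*,\infty)$, and Theorem \ref{thm:exact} applies. The case $t_0=0$ shows that $T_*=0$ if $|\psi_0|\ge|\widehat\psi|$. If $|\psi_0|=m_0$, then $u(t)^{-2}=1+(m_0^{-2}-1)e^{-2\kappa^2t}$, which gives the formula for $T_*$.
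\end{proof}

\end{document}
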